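\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\chl}{chl}

\title{\textsc{The optimal bound in Serre's theorem on products of Bocksteins}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By a theorem of Serre, some product of Bocksteins of non-zero classes of degree one vanishes in the mod $p$ cohomology of any finite $p$-group that is not elementary abelian. We show that, for groups with $k\geq 4$ generators, the optimal bound on the number of factors is $(p^2+p-1)p^{\lfloor k/2\rfloor-2}$ when $p$ is $3$, $5$, $7$ or any sufficiently large prime. The upper bound was obtained by Yal\c{c}\i n in \cite{Y}. The lower bound comes from the study of sets of points meeting all generators of the symplectic polar space $W(2n-1,q)$. For every $q$ and every $n\geq 2$, we prove that the smallest size of such a set is exactly $q^{n-2}$ times the smallest size in $W(3,q)$.
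\end{abstract}

\section{Introduction}

The subject of this paper is the quantitative form of a basic result in group cohomology. Let $p$ be an odd prime and $G$ a finite $p$-group that is not elementary abelian. Serre proved in \cite{S1} that there are non-zero classes $x_1,\dots,x_m\in H^1(G,\F_p)$ such that
$$\beta(x_1)\cdots\beta(x_m)=0,$$
where $\beta$ is the Bockstein homomorphism. This relation underlies many of the arguments that reduce questions about finite groups to their elementary abelian subgroups. The least possible $m$ is called the \textit{cohomology length} of $G$ and is denoted by $\chl(G)$.

It is natural to ask how large $\chl(G)$ can be in terms of $k=\dim H^1(G,\F_p)$. Serre gave the bound $(p^k-1)/(p-1)$ in \cite{S2}. It was lowered to $(p+1)p^{k-2}$ by Okuyama and Sasaki \cite{OS}, to $(p+1)p^{\lfloor k/2\rfloor-1}$ by Minh \cite{Mi} and, for $k\geq 4$, to $(p^2+p-1)p^{\lfloor k/2\rfloor-2}$ by Yal\c{c}\i n \cite{Y}. The last bound is an ingredient in the classification of torsion endo-trivial modules \cite{CT}. Yal\c{c}\i n also related the cohomology length to a set covering problem, which was studied further by Thas \cite{Th}, but the optimal bound remained unknown. We determine it for all $k\geq 4$ and all but finitely many primes (see Theorem \ref{main}).

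\begin{thm}\label{A}
There is an absolute constant $p_0$ with the following property. If $p\in\{3,5,7\}$ or $p\geq p_0$, then for every $k\geq 4$ the largest cohomology length of a finite $p$-group with $\dim H^1(G,\F_p)=k$ is
$$(p^2+p-1)p^{\lfloor k/2\rfloor-2}.$$
For $k=2n$ it is attained by the extraspecial group of order $p^{2n+1}$ and exponent $p$.
\end{thm}

The covering problem in question is an old one in finite geometry. Denote by $b_n(q)$ the smallest size of a \textit{blocking set} of $W(2n-1,q)$, that is, of a set of points of $\PP^{2n-1}(\F_q)$ meeting every Lagrangian subspace of a symplectic form. Our second result removes the dependence on the rank, with no restriction on the field (see Theorem \ref{rank}).

\begin{thm}\label{B}
For every prime power $q$ and every $n\geq 2$, we have $b_n(q)=q^{n-2}b_2(q)$.
\end{thm}

For $q$ even, $W(3,q)$ has ovoids, so $b_2(q)=q^2+1$, and in this case Theorem \ref{B} is due to Metsch \cite{Me}. For $q$ odd there are no ovoids. Eisfeld, Storme, Sz\H{o}nyi and Sziklai proved in \cite{ESSS} that $b_2(q)>q^2+1+(q-1)/3$, and Klein and Metsch improved this to about $q^2+0.414q$ in \cite{KM}. We show in Theorem \ref{two} that $b_2(p)=p^2+p-1$ for the primes of Theorem \ref{A}, and we classify the extremal sets for $p\geq p_0$.

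We do not compute $p_0$, and the exact answer stays open for the primes $11\leq p<p_0$. For these we prove that the optimal bound in Serre's theorem is $b_2(p)p^{\lfloor k/2\rfloor-2}$, where $p^2+\frac23p\leq b_2(p)\leq p^2+p-1$.\\

\textbf{Outline.} Sections 2 and 3 contain notation and the constructions giving the upper bounds. In Section 4 we recall that the Frobenius twists of a symplectic form make up a regular sequence, which cuts out the union of the rational Lagrangians. In Section 5 we use this sequence to attach a surface to a small blocking set of $W(3,q)$, and we deduce that the set is a signed ovoid plus a few points. Theorem \ref{B} follows in Section 6. Section 7 is devoted to a reciprocity law for signed ovoids, which is where odd characteristic enters. In Section 8 we compute $b_2(p)$, and in Section 9 we return to group cohomology.

\section{Notation}

The following notation is used throughout.

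\begin{center}
\begin{tabular}{c|l}
$q$, $p$ & a prime power, an odd prime\\
$\Omega$ & an algebraic closure of $\F_q$\\
$(V,B)$ & non-degenerate symplectic space of dimension $2n$ over $\F_q$\\
$F$ & the $q$-Frobenius of $V_\Omega=\Omega\otimes V$\\
$\lambda_v$ & the linear form $B(v,-)$\\
$\theta_j$ & the form $B(X,F^jX)$, of degree $q^j+1$\\
$xy$ & the line joining the points $x$ and $y$\\
$1_A$ & characteristic function of a set of points $A$\\
$f(A)$, $|f|$ & sum of a function $f$ over $A$, over all points\\
$b_n=b_n(q)$ & smallest size of a blocking set of $W(2n-1,q)$\\
$H^*(-)$ & group cohomology with $\F_p$-coefficients
\end{tabular}
\end{center}

Unless otherwise stated, points, lines and planes are $\F_q$-rational subspaces of $\PP(V)$. We use the same letter for a point and for a vector representing it. A line is \textit{isotropic} if $B$ vanishes on it, and \textit{hyperbolic} otherwise. The letters $L$ and $M$ always denote isotropic lines.

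For $n=2$ the Lagrangians are the $(q+1)(q^2+1)$ isotropic lines. Those through a point $x$ are the $q+1$ lines through $x$ in the plane $x^\perp$. An isotropic line meets a line $l$ if and only if it meets $l^\perp$.

\section{Preliminary results}

We start with a counting identity. A point outside $l^\perp$ is perpendicular to exactly one point of the line $l$. Hence, for any function $f$ on points,
\begin{equation}\label{count}
\sum_{x\in l}f(x^\perp)=|f|+qf(l^\perp).
\end{equation}

The next two constructions account for the bound in \cite{Y}.

\begin{ex}\label{ex}
Let $n=2$, let $c$ and $c'$ be distinct perpendicular points, and let $l_1,\dots,l_r$ be distinct hyperbolic lines through $c$ in the plane $c'^\perp$, with $1\leq r\leq q-1$. The lines $l_i^\perp$ lie in $c^\perp$, contain $c'$ and miss $c$. So the set
$$S=\Big(c^\perp\cup\bigcup_i l_i\Big)\setminus\Big(\{c\}\cup\bigcup_i l_i^\perp\Big)$$
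has $q^2+q-1$ points. An isotropic line through $c$ contains at least $q-r$ of them. Any other isotropic line meets $c^\perp$ either in a point of $S$ or in a point of some $l_i^\perp$, and in the second case it meets $l_i\setminus\{c\}$. Therefore $S$ is a blocking set, and $b_2\leq q^2+q-1$.
\end{ex}

\begin{lem}\label{cone}
For $n\geq 2$, we have $b_n\leq qb_{n-1}$.
\end{lem}
\begin{proof}
Fix a point $z$ and a blocking set of $z^\perp/z$. For any Lagrangian $\Lambda$ of $V$, the image of $\Lambda\cap z^\perp$ in $z^\perp/z$ is a Lagrangian. So the points of $z^\perp\setminus\{z\}$ lying over the given set form a blocking set, which is $q$ times as large.
\end{proof}

\section{A regular sequence}

In this section we express the blocking property as membership in an ideal. The argument with Frobenius-stable subspaces is due to Quillen \cite[Section 2]{Q}; see \cite{TY} for symplectic forms and \cite[Section 7]{Ta} for a version with arbitrary bilinear forms. We use the standard fact that a subspace of $V_\Omega$ stable under $F$ is defined over $\F_q$.

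\begin{prop}\label{reg}
The sequence $\theta_1,\dots,\theta_n$ is regular, and it generates the ideal of all polynomials vanishing on $\bigcup_\Lambda\Lambda_\Omega$, where $\Lambda$ runs over the Lagrangians of $V$.
\end{prop}
\begin{proof}
Each $\theta_j$ vanishes on each $\Lambda_\Omega$. Conversely, let $x$ be a common zero. Since $B(F^ix,F^{i+j}x)=\theta_j(x)^{q^i}$, the span of $x,Fx,\dots,F^nx$ is totally isotropic, so it has dimension at most $n$. Then one of these vectors is a combination of the preceding ones, and the span is stable under $F$. It is therefore defined over $\F_q$ and contained in some $\Lambda_\Omega$.

The zero locus thus has codimension $n$. So the sequence is regular and the quotient ring is Cohen--Macaulay. If $x\in\Lambda_\Omega$ lies in no smaller rational subspace, then $Fx,\dots,F^nx$ are linearly independent, and so are the differentials $d\theta_j=B(dX,F^jx)$ at $x$. Hence the quotient ring is generically reduced, and therefore reduced.
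\end{proof}

\begin{cor}\label{ideal}
A set of points $S$ is a blocking set if and only if $\prod_{v\in S}\lambda_v$ belongs to the ideal $(\theta_1,\dots,\theta_n)$ of $\F_q[V]$.
\end{cor}
\begin{proof}
The product vanishes on $\Lambda_\Omega$ if and only if some $v\in S$ lies in $\Lambda^\perp=\Lambda$. Membership in the ideal can be tested over $\Omega$.
\end{proof}

\section{The excess of a blocking set of $W(3,q)$}

Throughout this section $n=2$. By a \textit{signed ovoid} we mean an integer-valued function $s$ on points such that $s(L)=1$ for all $L$. Our goal is to write a small blocking set as a signed ovoid plus a non-negative function.

Let $f$ be an integer-valued function on points such that $e_L=f(L)-1\geq 0$ for all $L$, and write $|f|=q^2+1+\delta$. Then $\sum_Le_L=\delta(q+1)$, so $\delta\geq 0$. For blocking sets with $\delta<q/2$, the next proposition follows from the results on minihypers in \cite[Section 3.2]{PSV}. We need it in twice that range.

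\begin{prop}\label{pencil}
If $1\leq\delta\leq q-1$, then there is a point $z$ such that $e_L\geq 1$ for all $L$ through $z$.
\end{prop}
\begin{proof}
Put $\varepsilon(x)=\sum_{L\ni x}e_L$, so that $f(x^\perp)=q+1+\varepsilon(x)-qf(x)$. By (\ref{count}), for every line $l$,
\begin{equation}\label{eps}
\varepsilon(l)=\delta+qm_l,\qquad\text{where } m_l=f(l)+f(l^\perp)-2.
\end{equation}
The integer $m_l$ is non-negative, because $\varepsilon\geq 0$ and $\delta<q$. If $e_M=0$, then $m_M=0$ and $\varepsilon(M)=\delta$.

Consider the surface $Y\subset\PP^3_\Omega$ defined by $\theta_1=0$, which is smooth of degree $q+1$. On $Y$, the divisor of $\theta_2$ is $\sum_LL$ by Proposition \ref{reg}, and the divisor of $\lambda_v$ is $\sum_{L\ni v}L$ by comparing degrees. So $\theta_2^{-1}\prod_v\lambda_v^{f(v)}$ is a regular section of $\mathcal O_Y(\delta)$ with divisor $\sum_Le_LL$. Since $Y$ is a surface in $\PP^3$, this section is the restriction of a form $g$ of degree $\delta$. A rational point $x$ satisfies $g(x)\neq 0$ if and only if $\varepsilon(x)=0$.

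We first determine $g$ on the plane $\pi=x^\perp$ when $\varepsilon(x)=0$. All $M$ through $x$ have $e_M=0$, so $\varepsilon(\pi)=(q+1)\delta$. Summing (\ref{eps}) over the lines of $\pi$ through a point $y\in\pi$ gives
$$\sum_{y\in l\subset\pi}m_l=\varepsilon(y).$$
Thus the plane curve $\sum_{l\subset\pi}m_l\,l$ has multiplicity $\varepsilon(y)$ at $y$. It misses $x$ and cuts out the divisor $\sum_{y\in M}\varepsilon(y)\,y$ on each $M$ through $x$, so it has degree $\delta$. The form $g$ cuts out the same divisor on $M$. Choose an equation of the curve that agrees with $g$ at $x$. Then the two forms agree on $q+1>\delta$ lines, hence on $\pi$. In particular, $g|_\pi$ vanishes to order $\varepsilon(y)$ at every rational point $y\in\pi$.

Now suppose that the proposition fails. Let $z$ be any point with $a=\varepsilon(z)>0$, and choose $M\ni z$ with $e_M=0$. As $\varepsilon(M)=\delta$, at least $q-(\delta-a)>a$ points $x\in M$ have $\varepsilon(x)=0$. The planes $x^\perp$ are distinct and contain $z$, and on each of them $g$ vanishes to order $a$ at $z$. If the leading form of $g$ at $z$ had degree less than $a$, it would be divisible by the equations of all these planes, which is impossible. So $g$ has multiplicity at least $\varepsilon(z)$ at every rational point $z$.

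Finally, pick a point $x$ with $\varepsilon(x)=0$. On each of the $q^2+q+1$ lines through $x$, the form $g$ is non-zero and has at most $\delta$ zeros counted with multiplicity. It follows that
$$\delta(q+1)^2=|\varepsilon|\leq\delta(q^2+q+1),$$
which is a contradiction.
\end{proof}

\begin{cor}\label{dec}
Let $S$ be a blocking set of $W(3,q)$ of size $b_2=q^2+1+\delta$. Then $0\leq\delta\leq q-2$ and $1_S=s+\mu$, where $s$ is a signed ovoid and $\mu$ is a non-negative integer-valued function with $|\mu|=\delta$ that vanishes on $S$.
\end{cor}
\begin{proof}
The bound on $\delta$ comes from Example \ref{ex}. Start from $f=1_S$ and apply Proposition \ref{pencil} $\delta$ times, replacing $f$ by $f-1_{\{z\}}$ each time. This gives $s$ and $\mu$, with $|S\cap L|=1+\mu(L)$ for all $L$. A point of $S$ where $\mu>0$ could be removed from $S$, contrary to minimality.
\end{proof}

In the situation of Corollary \ref{dec}, the formulas at the beginning of the proof of Proposition \ref{pencil} give
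\begin{equation}\label{ov}
s(x^\perp)=q+1-qs(x),\qquad s(l)+s(l^\perp)=2
\end{equation}
for all points $x$ and lines $l$. In particular,
\begin{equation}\label{plane}
|S\cap x^\perp|\leq q+1+q\mu(x)+\delta.
\end{equation}
The \textit{degree} of a point $u\in S$ is the number
$$d(u)=|S\cap u^\perp|-1=\mu(u^\perp)=\sum_{L\ni u}\mu(L).$$

\begin{lem}\label{small}
A blocking set of $W(3,q)$ of size $b_2$ has a point of degree at most $(q-1)/2$.
\end{lem}
\begin{proof}
We may assume $\delta>0$. Let $m=\mu(c)$ be the maximum of $\mu$. By (\ref{ov}), the sum of $s$ outside $c^\perp$ is $q(q-1-m)>0$, so there is $u\in S\setminus c^\perp$. It has $d(u)\leq q-2-m$, which is enough if $2m\geq q-3$. If $2m\leq q-4$, then (\ref{plane}) gives $|S\cap x^\perp|<q^2/2$ for all $x$. Hence
$$\sum_{u\in S}d(u)=\sum_x\mu(x)|S\cap x^\perp|<\frac{\delta q^2}{2}<\frac{q-1}{2}|S|,$$
and the lemma follows.
\end{proof}

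\section{Blocking sets in higher rank}

We now prove that Lemma \ref{cone} is sharp for $n\geq 3$. Let $S$ be a blocking set of size $b_n$ and put $h(x)=|S\cap x^\perp|$. For $x\notin S$, the image $S_x$ of $S\cap x^\perp$ in $\PP(x^\perp/x)$ is a blocking set, so $h(x)\geq b_{n-1}$. We call $x\notin S$ \textit{tight} if equality holds. In this case $S\cap x^\perp\to S_x$ is a bijection and $|S_x|=b_{n-1}$.

\begin{lem}\label{tight}
There exists a tight point.
\end{lem}
\begin{proof}
By minimality, some Lagrangian $\Lambda$ meets $S$ in a single point $v$. Put $N=(q^{n-1}-1)/(q-1)$. Then $\Lambda\setminus\{v\}$ has $qN$ points, and each point of $S\setminus\{v\}$ is perpendicular to at most $N$ of them. So the average of $h$ on $\Lambda\setminus\{v\}$ is at most $1+(|S|-1)/q$. This is less than $b_{n-1}+1$ by Lemma \ref{cone}.
\end{proof}

\begin{thm}\label{rank}
For every prime power $q$ and every $n\geq 2$, we have $b_n(q)=q^{n-2}b_2(q)$.
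\end{thm}
\begin{proof}
We show by induction on $n\geq 3$ that $|S|\geq qb_{n-1}$.

\textit{Base case}: Let $n=3$ and suppose that $|S|<qb_2$. Choose a tight point $x$. By Lemma \ref{small}, there is $v\in S\cap x^\perp$ whose image in $S_x$ has degree $d\leq(q-1)/2$. The isotropic line $L=xv$ then satisfies $S\cap L=\{v\}$ and $|S\cap L^\perp|=d+1$.

If $l$ is any line with $S\cap l=\{v\}$, then (\ref{count}) gives $|S|+q|S\cap l^\perp|\geq qb_2+h(v)$. Hence
\begin{equation}\label{tan}
q|S\cap l^\perp|>h(v).
\end{equation}

The projective $3$-space $L^\perp$ has $q^3$ planes that miss $v$, and each of its other points lies on $q^2$ of them. So at least $q^3-dq^2\geq q^2(q+1)/2$ planes of $L^\perp$ are disjoint from $S$. Each of these is $\pi^\perp$ for a plane $\pi\supset L$.

Fix such a $\pi$. As $l$ runs over the $q+1$ lines of $\pi$ through $v$, the spaces $l^\perp$ run over the hyperplanes of $v^\perp$ containing $\pi^\perp$. Therefore
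$$\sum_{v\in l\subset\pi}|S\cap l^\perp|=h(v).$$
By (\ref{tan}), at most $q-1$ of these lines meet $S$ only in $v$. So $\pi\setminus L$ contains at least two points of $S$. Summing over the planes $\pi$, we get $|S|\geq q^3+q^2>qb_2$, a contradiction.

\textit{Inductive step}: Let $n\geq 4$. Choose a tight point $x$ for $S$, and then a tight point for $S_x$. The latter corresponds to an isotropic line $L\ni x$ that is disjoint from $S$ and satisfies $|S\cap L^\perp|=b_{n-2}$. By (\ref{count}),
$$|S|+qb_{n-2}=\sum_{z\in L}h(z)\geq(q+1)b_{n-1}.$$
Since $qb_{n-2}=b_{n-1}$ by induction, we conclude that $|S|\geq qb_{n-1}$.
\end{proof}

\section{Tangent functions}

From now on $q$ is odd. In this section and the next, $n=2$ and $S,\delta,s,\mu$ are as in Corollary \ref{dec}. Our aim here is to show that few points of $S$ have small degree. The tool is a signed form of Segre's lemma of tangents \cite{Se}. Similar versions for plane sets of $q+2$ points were used by Bichara and Korchm\'aros \cite{BK} and by Ball and Csajb\'ok \cite{BC}, who also derive algebraic constraints on the set from them.

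Let $u\in S$. On each $L\ni u$ choose a vector $w_L$ independent of $u$, and represent the points of $L\setminus\{u\}$ by the vectors $w_L+au$ with $a\in\F_q$. With these representatives, the \textit{tangent function} of $u$ is
$$t_u=\prod_{y\in u^\perp\setminus\{u\}}\lambda_y^{s(y)}.$$
It does not depend on the vectors $w_L$, since $s(L\setminus\{u\})=0$. Its numerator and denominator are products of $d(u)$ linear forms, and both are congruent to $\prod_L\lambda_{w_L}^{\mu(L)}$ modulo $\lambda_u$. If $d(u)=0$, then $t_u=1$.

We say that distinct points $u,v\in S$ form a \textit{generic pair} if the line $l=uv$ is hyperbolic and $s$ vanishes on $(l\cup l^\perp)\setminus\{u,v\}$. In this case $t_u(v)$ is defined and non-zero.

\begin{prop}\label{rec}
If $u,v$ is a generic pair, then $t_u(v)=-t_v(u)$.
\end{prop}
\begin{proof}
Choose $x\in l^\perp$. Then $s(x)=0$, and $u,v,x$ is a basis of $x^\perp$. Put
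$$A_u=\prod_{a\in\F_q^\times}a^{s(x+au)},\qquad A_v=\prod_{a\in\F_q^\times}a^{s(x+av)},\qquad P_{ij}=\prod_{y\in T}(y_i/y_j)^{s(y)},$$
where $T$ is the set of points $y=y_1u+y_2v+y_3x$ with $y_1y_2y_3\neq 0$.

Let $a\in\F_q^\times$. The points of $T$ with $y_2/y_1=a$ form an isotropic line through $x$, with $x$ and a point of $l\setminus\{u,v\}$ removed. The sum of $s$ over them is $1$. Hence $P_{21}=\prod_aa=-1$.

The points of $T$ with $y_3/y_2=a$ form the line $l_a$ joining $u$ and $v+ax$, with these two points removed. By (\ref{ov}), the sum of $s$ over them is $1-s(l_a^\perp)-s(v+ax)$. So
$$P_{32}=-A_v\prod_aa^{-s(l_a^\perp)}.$$
The lines $l_a^\perp$ are the lines of $u^\perp$ through $x$ other than $l^\perp$ and $ux$. A point $y\in u^\perp\setminus ux$ lies on $l_a^\perp$ exactly when $a=-B(y,v)/B(y,x)$. Since $s$ vanishes on $l^\perp$, we get
$$\prod_aa^{-s(l_a^\perp)}=\prod_{y\in u^\perp\setminus ux}\Big(\frac{-B(y,x)}{B(y,v)}\Big)^{s(y)}=\prod_{y\in u^\perp\setminus ux}B(y,v)^{-s(y)}.$$
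The second equality holds because $B(y,x)$ is constant on our representatives of $L\setminus\{u\}$. Taking $w_L=x$ for $L=ux$, we see that this line contributes the factor $A_u$ to $t_u(v)$. So the last product is $A_u/t_u(v)$, and $P_{32}=-A_uA_v/t_u(v)$.

By symmetry $P_{31}=-A_uA_v/t_v(u)$. The claim follows from $P_{31}=P_{32}P_{21}$.
\end{proof}

\begin{lem}\label{gen}
At most $2\delta+1$ points of $S$ have degree $0$. A point $u$ of degree at most $2$ forms a generic pair with all but at most $20q$ points of $S$.
\end{lem}
\begin{proof}
Let $l$ be a hyperbolic line through $u\in S$ such that $s$ vanishes on $l^\perp$. By (\ref{ov}), it contains $1+\mu(l)$ points of $S$ other than $u$. If $\mu(l)=0$, this gives a generic pair. Otherwise $1+\mu(l)\leq 2\mu(l)$. So such lines account for at most $2\delta$ points that are not generic with $u$.

If $d(u)=0$, then every other point of $S$ lies on such a line. Two points of degree $0$ are never generic, by Proposition \ref{rec} and because $1\neq-1$. This proves the first statement.

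If $d(u)\leq 2$, then the remaining points of $S$ are perpendicular to $u$, or to one of the at most four points $y\in u^\perp\setminus\{u\}$ with $s(y)\neq 0$. Each such $y$ has $\mu(y)\leq 2$, so $|S\cap y^\perp|<4q$ by (\ref{plane}). The total is at most $2\delta+3+16q\leq 20q$.
\end{proof}

For large $q$, the reciprocity law spreads from generic pairs to an algebraic family, where it can be evaluated on perpendicular pairs. To exploit this we need the following lemma, which is proved at the end of the section. In it, points and subspaces are taken over $\Omega$.

\begin{lem}\label{contact}
Let $A$ be an irreducible variety over $\Omega$, and let $u,c_1,\dots,c_d:A\to\PP^3$ be morphisms with $c_i(a)\perp u(a)$ and $c_i(a)\neq u(a)$ for all $a$ and $i$. Suppose that, whenever $u(a)\perp u(b)$, there is an $i$ such that $c_i(a)\perp u(b)$ or $c_i(b)\perp u(a)$. Then $u(A)$ is contained in a curve or in a plane.
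\end{lem}

\begin{prop}\label{few}
For every $\kappa>0$ there is a $q_0$ such that, if $q\geq q_0$, fewer than $\kappa q^2$ points of $S$ have degree at most $2$.
\end{prop}
\begin{proof}
Suppose not. By Lemma \ref{gen}, there are $d\in\{1,2\}$ and infinitely many $q$ for which some $S$ has at least $\kappa q^2/3$ points of degree $d$.

Consider the affine space of tuples $a=(u,c_1,\dots,c_d,\rho)$, where $u,c_i\in V_\Omega$ and $\rho$ is a form of degree $d-1$. Write $u_a$ for the first entry of $a$, and put
$$D_a=\prod_i\lambda_{c_i},\qquad N_a=D_a+\lambda_u\rho,\qquad\Psi(a,b)=N_a(u_b)D_b(u_a)+N_b(u_a)D_a(u_b).$$
The polynomial $\Psi$ has degree at most $4$ in each of $a$ and $b$. For each $u\in S$ of degree $d$, choose a tuple $a$ with $u_a=u$ and $t_u=N_a/D_a$, in which each $c_i$ is perpendicular to $u$ and independent of $u$. Let $U_q$ be the set of chosen tuples. By Proposition \ref{rec} and Lemma \ref{gen}, for each $a\in U_q$ we have $\Psi(a,b)=0$ for all but at most $20q$ elements $b\in U_q$.

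Let $r$ be the least integer with the following property: there are constants $C,\kappa'>0$ such that, for infinitely many of our $q$, some irreducible closed subvariety $A_q$ of dimension $r$ and degree at most $C$ contains at least $\kappa'q^2$ elements of $U_q$. The whole affine space shows that $r$ exists. From now on we consider only these $q$.

A polynomial of degree at most $4$ that is non-zero on $A_q$ cuts out at most $4C$ components, each of dimension $r-1$ and degree at most $4C$. By minimality of $r$, such a polynomial vanishes at only $o(q^2)$ elements of $A_q\cap U_q$, uniformly in the polynomial. So, for large $q$, the polynomial $\Psi(a,-)$ vanishes on $A_q$ for every $a\in U_q$. Then, for every $b\in A_q$, the polynomial $\Psi(-,b)$ vanishes on $U_q$, and hence on $A_q$. Thus $\Psi=0$ on $A_q\times A_q$. For the same reason, the polynomials $B(u,c_i)$ vanish on $A_q$.

Let $A\subset A_q$ be the open subset where every $c_i$ is independent of $u$. It contains $A_q\cap U_q$. If $a,b\in A$ and $u_a\perp u_b$, then
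$$0=\Psi(a,b)=2D_a(u_b)D_b(u_a).$$
By Lemma \ref{contact}, the image of $A$ in $\PP^3$ lies in a curve or in a plane. This image contains at least $\kappa'q^2$ points of $S$ of degree $d$.

In the first case, the closure of the image has degree at most $C$, being a linear projection of $A_q$. So it has at most $C(q+1)$ rational points. In the second case, its rational points lie in a rational plane $x^\perp$. Then $\mu(x)\leq d\leq 2$, so $|S\cap x^\perp|<4q$ by (\ref{plane}). Both cases are impossible for large $q$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{contact}]
Suppose not. Then there is an irreducible surface $\Sigma\subset\PP^3$ of degree at least $2$ that is dominated by a two-dimensional subvariety of $A$. Replacing $A$ by an open part of this subvariety, we may assume that $u$ maps $A$ with finite fibres onto a dense open subset $\Sigma^\circ$ of $\Sigma$.

For $x\in\Sigma^\circ$, call a line \textit{marked at} $x$ if it joins $x$ to some $c_i(a)$ with $u(a)=x$. There are finitely many such lines, and each of them equals its own perpendicular. By hypothesis, the line joining two distinct perpendicular points of $\Sigma^\circ$ is therefore marked at one of them.

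Let $Z$ be the set of pairs of distinct perpendicular points $(x,y)\in\Sigma^\circ\times\Sigma$ such that $xy\not\subset\Sigma$. The pairs with $y\notin\Sigma^\circ$ form a set of dimension at most $2$, since $\Sigma\cap y^\perp$ is always a curve. So do the pairs whose line is marked at $x$, and those whose line is marked at $y$, since a line not contained in $\Sigma$ meets it in finitely many points. Hence $\dim Z\leq 2$, and the fibre of $Z$ over a general $x$ is finite.

It follows that, for general $x$, the curve $\Sigma\cap x^\perp$ is a union of lines through $x$. So the equation of $\Sigma$ restricted to $x^\perp$ vanishes to order $\deg\Sigma\geq 2$ at $x$, and $x^\perp$ is the tangent plane of $\Sigma$ at $x$. This means that the differential form $\alpha=B(X,dX)$ restricts to zero on a smooth open subset of the affine cone over $\Sigma$. Then so does $d\alpha=2B$. But the characteristic is odd, and $B$ cannot vanish on a three-dimensional subspace of $V_\Omega$.
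\end{proof}

\section{The smallest blocking sets of $W(3,p)$}

In this section $q=p$ is an odd prime. We call $u\in S$ a \textit{leaf} if exactly one line $L\ni u$ has $\mu(L)>0$. We first show that many leaves in one plane determine $S$. A count then shows that otherwise $S$ has many points of small degree.

\begin{prop}\label{leaves}
Let $c$ be a point with $\mu(c)>0$. If $c^\perp$ contains at least $p-1$ leaves, then $\delta=p-2$ and $S$ is one of the sets of Example \ref{ex}.
\end{prop}
\begin{proof}
Put $m=\mu(c)$. For a hyperbolic line $l$ through $c$, define
$$\varphi(l)=s(l\setminus\{c\})=2+m-s(l^\perp).$$
Fix a vector $w_0\notin c^\perp$. The hyperbolic lines through $c$ are the lines joining $c$ to $w_0+w$, with $w$ in the affine plane $c^\perp/c\cong\F_p^2$. A point $y\in c^\perp\setminus\{c\}$ lies on $l^\perp$ if and only if $B(y,w_0+w)=0$. This equation defines an affine line, and distinct points $y$ give distinct affine lines. So $\varphi$ is given modulo $p$ by the polynomial
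$$2+m-\sum_{y\in c^\perp\setminus\{c\}}s(y)\big(1-B(y,w_0+w)^{p-1}\big).$$

Its homogeneous part of degree $p-1$ is the binary form $\sum_ys(y)B(y,w)^{p-1}$. Since $s(L\setminus\{c\})=m+1$ for all $L\ni c$, this form takes the value $p(m+1)=0$ at every non-zero rational $w$. It thus has $p+1$ zeros on the projective line, so it is zero. Hence our polynomial has degree at most $p-2$.

Let $u\in c^\perp$ be a leaf. Then $s$ vanishes on $u^\perp\setminus uc$, so $\varphi(l)=0$ for all hyperbolic lines $l\subset u^\perp$ through $c$. The polynomial therefore vanishes at the $p$ points of the affine line attached to $u$, and it is divisible by the equation of that line. With $p-1$ leaves, we conclude that $\varphi\equiv 0\pmod p$.

The two expressions for $\varphi$ give
$$-p<-\delta\leq\varphi(l)\leq 2+m+\mu(l^\perp)\leq\delta+2\leq p.$$
So $\varphi$ takes only the values $0$ and $p$. Its sum is the sum of $s$ outside $c^\perp$, namely $p(p-1-m)$. Hence $\varphi=p$ on exactly $r=p-1-m\geq 1$ lines $l_1,\dots,l_r$.

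Equality in the inequalities above shows that $\delta=p-2$ and that $\mu$ is supported on $\{c\}\cup l_i^\perp$ for every $i$. If $r\geq 2$, then $m<\delta$. So in all cases the lines $l_i^\perp$ have a common point $c'$. Moreover $\varphi(l)=|S\cap l|$, so $S\setminus c^\perp=\bigcup_il_i\setminus\{c\}$.

It follows that $s-\sum_i(1_{l_i}-1_{l_i^\perp})$ is a signed ovoid supported on $c^\perp$. Each point of $c^\perp\setminus\{c\}$ is the only point of $c^\perp$ on some isotropic line, so this function equals $1$ on $c^\perp\setminus\{c\}$. Therefore $S\cap c^\perp$ is the complement of $\{c\}\cup\bigcup_il_i^\perp$ in $c^\perp$, as required.
\end{proof}

\begin{thm}\label{two}
For every odd prime $p$, we have $p^2+\frac23p\leq b_2(p)\leq p^2+p-1$. There is a constant $p_0$ such that $b_2(p)=p^2+p-1$ for $p\in\{3,5,7\}$ and for $p\geq p_0$. For $p\geq p_0$, the blocking sets of this size are exactly those of Example \ref{ex}.
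\end{thm}
\begin{proof}
If Proposition \ref{leaves} applies to $S$, there is nothing to prove. So assume that $c^\perp$ contains at most $p-2$ leaves whenever $\mu(c)>0$. Then
\begin{equation}\label{sum}
\sum_{u\text{ a leaf}}d(u)\leq\delta(p-2).
\end{equation}
For $u\in S$ put
$$\chi(u)=1-\sum_{L\ni u}\frac{\mu(L)}{\mu(L)+1}.$$
Since $|S\cap L|=\mu(L)+1$, we have
\begin{equation}\label{euler}
\sum_{u\in S}\chi(u)=|S|-\delta(p+1)=p^2+1-p\delta>0.
\end{equation}
A point of degree $0$ has $\chi(u)=1$, and a leaf has $\chi(u)=1/(d(u)+1)\leq d(u)/2$. Any other point has $\chi(u)\leq 0$. If its degree is at least $3$, it even has $\chi(u)\leq 1-\frac12-\frac23=-\frac16$.

By (\ref{sum}), (\ref{euler}) and Lemma \ref{gen},
$$p^2+1-p\delta\leq 2\delta+1+\frac{\delta(p-2)}{2},\qquad\text{that is,}\qquad\delta\geq\frac{2p^2}{3p+2}.$$
This gives $1+\delta>\frac23p$ for all $p$, and $\delta>p-3$ for $p\leq 7$.

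It remains to rule out (\ref{sum}) for large $p$. Let $N_0$ be the number of points of degree at most $2$. Among the points of degree at least $3$, let $N_1$ be the number of leaves and $N_2$ the number of the others. By (\ref{sum}) we have $N_1<p^2/3$, and by (\ref{euler}) we have $N_0+N_1/4-N_2/6>0$. Hence
$$p^2<N_0+N_1+N_2<7N_0+\frac52N_1<7N_0+\frac56p^2.$$
So $N_0>p^2/42$, which contradicts Proposition \ref{few} when $p$ is large.
\end{proof}

Combining this with Theorem \ref{rank}, we obtain the answer in every rank.

\begin{cor}\label{all}
If $p\in\{3,5,7\}$ or $p\geq p_0$, then $b_n(p)=p^n+p^{n-1}-p^{n-2}$ for all $n\geq 2$.
\end{cor}

\section{The cohomology length of $p$-groups}

In this final section we pass from blocking sets to products of Bocksteins. The connection between the two is due to Yal\c{c}\i n \cite{Y}. We include a proof of the precise form that we need. Denote by $E_n$ the extraspecial group of order $p^{2n+1}$ and exponent $p$.

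\begin{prop}\label{chl}
Let $k\geq 2$ and $n=\lfloor k/2\rfloor$. If $G$ is a finite $p$-group that is not elementary abelian and $\dim H^1(G)=k$, then $\chl(G)\leq b_n(p)$. Equality holds for $G=E_n\times(\Z/p)^{k-2n}$.
\end{prop}
\begin{proof}
Let $\Phi\neq 1$ be the Frattini subgroup of $G$. Inflation identifies $H^1(G/\Phi)$ with $H^1(G)$, and $H^1(\Phi)^G\neq 0$. By the five-term exact sequence, some non-zero class $\xi\in H^2(G/\Phi)$ inflates to zero. We can write
$$\xi=x_1x_1'+\dots+x_mx_m'+\beta(z),$$
where $m\leq n$, the $x_i,x_i'$ are linearly independent classes of degree one, and $z$ has degree one. If $m=0$, then $\chl(G)=1$.

Let $m\geq 1$, and put $y_i=\beta(x_i)$ and $y_i'=\beta(x_i')$. The Milnor operations $Q_j$ are graded derivations with $Q_j(x)=\beta(x)^{p^j}$ and $Q_j(\beta(x))=0$ for $x$ of degree one. So the classes
$$Q_0Q_j(\xi)=\sum_{i=1}^m\big(y_i^{p^j}y_i'-y_i(y_i')^{p^j}\big),\qquad 1\leq j\leq m,$$
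also inflate to zero. Up to sign, they are the forms $\theta_j$ of the symplectic space with coordinates $y_i,y_i'$. By Corollary \ref{ideal}, they generate an ideal containing a product of $b_m(p)$ non-zero linear forms in these coordinates. Each such form is the Bockstein of a non-zero class. Hence $\chl(G)\leq b_m(p)$. Finally, $b_m(p)\leq b_n(p)$ by Theorem \ref{rank} and because $b_1(p)=p+1<b_2(p)$.

Now let $G=E_n\times W$ with $W=(\Z/p)^{k-2n}$. Then $G/\Phi=V\oplus W$, where $V$ carries the symplectic form given by commutators. Suppose that $\prod_{i=1}^N\beta(z_i)=0$, with the $z_i$ non-zero linear forms on $V\oplus W$. For each Lagrangian $\Lambda\subset V$, the preimage of $\Lambda\oplus W$ in $G$ is elementary abelian. The Bocksteins of its classes of degree one generate a polynomial ring, so some $z_i$ vanishes on $\Lambda\oplus W$. This $z_i$ equals $\lambda_v$ for a non-zero $v\in\Lambda$. The points $v$ obtained in this way form a blocking set, and so $N\geq b_n(p)$.
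\end{proof}

\begin{thm}\label{main}
Let $p$ be an odd prime, $k\geq 4$ and $n=\lfloor k/2\rfloor$. The largest cohomology length of a finite $p$-group with $\dim H^1(G)=k$ is $b_2(p)p^{n-2}$, and it is attained by $E_n\times(\Z/p)^{k-2n}$. This number is always at least $(p^2+\frac23p)p^{n-2}$. If $p\in\{3,5,7\}$ or $p\geq p_0$, it equals
$$(p^2+p-1)p^{n-2}.$$
\end{thm}
\begin{proof}
Combine Proposition \ref{chl} with Theorems \ref{rank} and \ref{two}.
\end{proof}

\end{document}
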